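\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Singularities of maximal hypersurfaces}
\author{Claude}
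\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the notion of maxface to spacelike hypersurfaces of prescribed
mean curvature in Lorentzian manifolds of any dimension, and study their
generic singularities without a representation formula. In a real analytic
spacetime of dimension four, the germs whose Legendrian lift has corank at
most one have exactly seven generic singularities. In every smooth
Lorentzian $3$-manifold, and for every prescribed mean curvature, the
generic singularities on a compact part of an open surface are cuspidal
edges, swallowtails and cuspidal cross caps.
\end{abstract}
\maketitle

\section*{Introduction}
\begingroup
\renewcommand{\theequation}{\arabic{equation}}
Umehara and Yamada \cite{UY} introduced \emph{maxfaces}, a class of maximal
surfaces with singularities in Lorentz--Minkowski space $L^3$. Fujimori,
Saji, Umehara and Yamada \cite{FSUY} proved that a generic maxface has only
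cuspidal edges, swallowtails and cuspidal cross caps, and that the same is
true of CMC-$1$ faces in de Sitter $3$-space. Related results are known for
constant mean curvature in $L^3$ \cite{U,B} and for the Lorentzian
Heisenberg group \cite{BK}; see also the approximation theorems of
\cite{Sa}. All these works use a representation formula, and so concern
particular spaces of dimension three.

Maximal hypersurfaces are of interest in arbitrary spacetimes, above all in
dimension four, where no such formula is known. To our knowledge, even the
class of singular hypersurfaces to be considered there has not been
identified. We propose the following one.

Let $(N,g)$ be an oriented Lorentzian manifold of dimension $n+1\ge3$, let
$M$ be an oriented $n$-manifold, and let $f\colon M\to N$ be smooth. In
positively oriented coordinates, write $f_i$ for the partial derivatives
and $g_{ij}=g(f_i,f_j)$. Where $f$ is a spacelike immersion, put
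\[
 G^{ij}=\sqrt{\det(g_{kl})}\;g^{ij}.
\]
We call $f$ a \emph{face} if it is a spacelike immersion on a dense open
set, the $G^{ij}$ extend smoothly to $M$, and $\sum G^{ij}f_i\otimes f_j$
vanishes nowhere. A face has \emph{mean curvature} $H\in C^\infty(N)$ if
\begin{equation}\label{eq:H}
 \sum\nabla_i(G^{ij}f_j)=nH(f)\,f_1\times\dots\times f_n .
\end{equation}
At regular points this is the usual meaning. A face with $H=0$ is a
\emph{maxface}. Convergence and analyticity of faces refer to the pair
$(f,G)$.

When $n=2$, we have $\det G=1$. Then $G$ is a conformal structure for which
$f$ is conformal, and the last condition in the definition says that
$df\neq0$. So in $L^3$ we recover the maxfaces of \cite{UY}. In every
dimension a face is a frontal, that is, it has a smooth Legendrian lift
(Lemma~\ref{lem:normal}).

For $n=3$, we call a singular point a \emph{cuspidal cross cap} or a
\emph{pleat} if it is right-left equivalent, respectively, to
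\begin{align}
 (u,v,s)&\longmapsto(u,\ v,\ s^2,\ us^3),\label{eq:ccr}\\
 (u,v,s)&\longmapsto\bigl(u,\ v,\ s^3+us,\
   \tfrac35s^5+\tfrac34vs^4+\tfrac13us^3+\tfrac12uvs^2\bigr).\label{eq:pleat}
\end{align}
Neither germ is a front.

\begin{introtheorem}\label{thm:A}
Let $N$ and $H$ be real analytic, let $f\colon M^n\to N$ be a real analytic
face of mean curvature $H$, and let $p$ be a singular point.
\begin{enumerate}
\item Suppose that $n=3$ and that the Legendrian lift has corank at most
one at $p$. Then, on a compact neighborhood of $p$, $f$ is a
$C^\infty$-limit of real analytic faces of mean curvature $H$ whose
singularities are of the seven types
\[
 A_2,\quad A_3,\quad A_4,\quad D_4^+,\quad D_4^-,\quad
 \text{cuspidal cross cap},\quad\text{pleat}.
\]
\item Suppose that $n\le5$ and that $f$ is a front at $p$. Then the same
holds with the front singularities of types $A_\mu$, $D_\mu$, $E_\mu$,
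$2\le\mu\le n+1$.
\end{enumerate}
Having only the listed singularities on a compact set is an open condition.
Each listed type persists under perturbation, and occurs on a face of mean
curvature $H$ at any given point of $N$. Thus the lists cannot be
shortened.
\end{introtheorem}

For surfaces we obtain a global result which needs no analyticity. It shows
that the list of \cite{FSUY} depends neither on the ambient metric nor on
the mean curvature.

\begin{introtheorem}\label{thm:B}
Let $N$ be any smooth oriented Lorentzian $3$-manifold and
$H\in C^\infty(N)$. Let $U$ be a connected non-compact Riemann surface,
$K\subset U$ a compact set, and $f\colon U\to N$ a conformal face of mean
curvature $H$. Then, on a neighborhood of $K$, $f$ is a $C^\infty$-limit of
conformal faces of mean curvature $H$ whose singular points in $K$ are
cuspidal edges, swallowtails or cuspidal cross caps. This property is open.
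\end{introtheorem}
\endgroup

For $n\ge3$, equation \eqref{eq:H} ceases to be elliptic on the singular
set. This is why Theorem~\ref{thm:A} is local and analytic; we do not prove
it on arbitrary compact sets. Its corank hypothesis is an open condition,
which holds wherever $f$ is a front or has corank one. To remove it one
would have to perturb isotropic maps of surfaces at points of corank two,
the subject of a conjecture of Givental \cite{Gi}.

The main point in the proof of Theorem~\ref{thm:A} is that the time slices
of a face can be prescribed freely, even at singular points
(Theorem~\ref{thm:bjorling}). For maxfaces in $L^3$, a singular Bj\"orling
formula was given in \cite{KY}. Our coordinates are the spacelike analogue
of the orthogonal gauge for relativistic membranes \cite{BH}, whose
relation to caustics is discussed in \cite{EHHS}. The use of Cauchy data to
prove transversality is in the spirit of Ishikawa and Machida \cite{IM},
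and the parametrization of isotropic maps of corank one is Ishikawa's
\cite{I1}. For Theorem~\ref{thm:B} we prove a Runge theorem for the
linearized equations by Malgrange's duality method \cite{Ma}. The new step
there is unique continuation across the singular set.

\section{Cuspidal cross caps and pleats}\label{sec:criteria}

A map from an $n$-manifold to an $(n+1)$-manifold is a \emph{frontal} if
there is a smooth field of hyperplanes along it containing the image of its
differential. This field is its \emph{Legendrian lift} $L$, and the map is
a \emph{front} if $L$ is an immersion. All our frontals have dense regular
sets, so that $L$ is unique. The \emph{corank} of a map at a point is the
dimension of the kernel of its differential. Equivalence means smooth
right-left equivalence. We write $\fm$ for the ideal of function germs
vanishing at the origin.

\begin{fact}[{\cite[\S\S15--21]{AGV}}]\label{fact:ADE}
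Let $F(w;X)$, $X\in\R^{n+1}$, be a generating family of the front
$\{X\,;\,F=F_w=0\text{ for some }w\}$, and put $\sigma=F(\,\cdot\,;0)$.
Suppose that $\sigma$ is simple, of type $A_\mu$, $D_\mu$ or $E_\mu$, and
that the functions $F_{X_i}(\,\cdot\,;0)$ span the local algebra
$C^\infty_0/(\sigma_w)$. Then the front is equivalent to a normal form
which depends only on the real type of $\sigma$, and is said to be of that
type. This singularity persists under perturbation of the Legendrian lift,
and all nearby singular points of the perturbed front are again of such
types.

If $n\le5$, the complement in $\fm^2/\fm^8$ of the orbits of simple germs
with $\mu\le n+1$ is a finite union of submanifolds of codimension greater
than $n$.
\end{fact}

The types $A_2$, $A_3$ and $A_4$ are the cuspidal edge, the swallowtail and
the butterfly.

A frontal germ of corank one can be written as
\begin{equation}\label{eq:form}
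 f(u,s)=\bigl(u,\ Q(u,s),\ Z(u,s)\bigr),\qquad Z_s=PQ_s,\qquad u\in\R^{n-1},
\end{equation}
with $P$ smooth. Its lift is $(f,P,Z_u-PQ_u)$, and
$(Z_u-PQ_u)_s=P_uQ_s-P_sQ_u$. So the singular set is $\{Q_s=0\}$, and $f$
is a front at a singular point exactly when $P_s\ne0$. By the criteria of
\cite{KRSUY,SUY}, such a point is a cuspidal edge if $Q_{ss}\neq0$. It is a
swallowtail if $Q_{ss}=0$, $Q_{sss}\ne0$ and $(Q_s,Q_{ss})$ has rank two.

In any dimension, a cuspidal cross cap is a germ equivalent to
$(u,s^2,u_1s^3)$.

\begin{theorem}\label{thm:criteria}
Let $f$ be as in \eqref{eq:form}, with $Q_s=P_s=0$ at the origin.
\begin{enumerate}
\item $f$ is a cuspidal cross cap if and only if, at the origin,
$Q_{ss}\ne0$ and $(Q_s,P_s)$ has rank two.
\item For $n=3$, $f$ is a pleat if and only if, at the origin, $Q_{ss}=0$,
$Q_{sss}\ne0$, $P_{ss}\neq0$, and $(Q_s,Q_{ss},P_s)$ has rank three.
\end{enumerate}
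\end{theorem}

For $n=2$, part (1) is the criterion of \cite{FSUY}. Stable frontals of
corank one are studied in general in \cite{I2,MNO}, and the next lemma is
an instance of Ishikawa's description of ramification modules. We include
the proofs.

\begin{lemma}\label{lem:module}
Let $Q=s^3+u_1s$ and $Z_j=\int_0^s s^jQ_s\,ds$. If a smooth germ $Z(u,s)$
has $Z_s$ divisible by $Q_s$, then $Z=a+bZ_1+cZ_2$ with smooth functions
$a,b,c$ of $(u,Q)$.
\end{lemma}
\begin{proof}
The germs $Z$ in question form a module over the functions of $(u,Q)$. It
contains $1$ and
\[
 Z_1=\tfrac34Qs-\tfrac14u_1s^2,\qquad
 Z_2=-\tfrac4{15}u_1Q+\tfrac4{15}u_1^2s+\tfrac35Qs^2 .
\]
By the preparation theorem \cite{GG}, $Z=a+\beta s+\gamma s^2$, where
$a,\beta,\gamma$ are functions of $(u,Q)$. The set $Q_s=0$ is given by
$(u_1,Q)=(-3s^2,-2s^3)$, and on it $\beta+2\gamma s=0$. Differentiating at
$s=0$ shows that $\gamma$ vanishes when $u_1=Q=0$. Hence, after subtracting
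multiples of $Z_1$ and $Z_2$, we may assume $\gamma=0$.

Now $\beta$ vanishes on the zero set of $\Delta=4u_1^3+27Q^2$. The division
theorem gives $\beta=\beta_1\Delta+r_0(u)+r_1(u)Q$, and then $r_0=r_1=0$
for $u_1\le0$. Since $\Delta\ge4u_1^3$, the flat remainder is divisible by
$\Delta$ as well. The identity $\Delta s=36QZ_1+15u_1Z_2+4u_1^2Q$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
The ideals $(Q_s)$ and $(Q_s,P_s)$ are generated by the maximal minors of
$df$ and of $dL$. Up to a unit and modulo $Q_s$, the field $\partial_s$ is
the only non-vanishing vector field which $df$ kills modulo $Q_s$. Hence
the stated conditions are invariant under equivalence. The normal forms
satisfy them, so they are necessary.

Assume the conditions in (1). The Morse lemma with parameters reduces $Q$
to $s^2$. Whitney's lemma on even functions then gives
$Z=a(u,Q)+s^3b(u,Q)$. On $s=0$ we have $P_s=3b/2$, so $b(0)=0$ and, say,
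$b_{u_1}(0)\neq0$. In the target, replace $Z$ by $Z-a$. In both source and
target, replace $u_1$ by $b$. This gives the normal form.

Assume the conditions in (2), and write $(u,v)$ for $(u_1,u_2)$. Since
$(Q_s,Q_{ss})$ has rank two, the versal unfolding theorem reduces $Q$ to
$s^3+us$. By Lemma~\ref{lem:module}, $Z=a+bZ_1+cZ_2$, and so
\[
 P=a_Q+b_QZ_1+c_QZ_2+bs+cs^2 .
\]
On the line $u=s=0$ we have $P_s=b$ and $P_{ss}=2c$. The hypotheses
therefore say that $b(0)=0$, $b_v(0)\ne0$ and $c(0)\ne0$. Replace $Z$ by
$(Z-a)/c$ in the target, and $v$ by $b/c$ in both source and target. The
last component becomes $Z_2+vZ_1$, as in \eqref{eq:pleat}.
\end{proof}

The inequalities and rank conditions above are open, and transversal zeros
persist. Together with Fact~\ref{fact:ADE}, this gives the following.

\begin{corollary}\label{cor:open}
For each list in Theorems~\ref{thm:A} and \ref{thm:B}, having only the
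listed singularities on a compact set is an open condition on the
Legendrian lift. Each listed singularity persists under perturbation of the
lift.
\end{corollary}

\section{Singularities of maximal hypersurfaces}\label{sec:hyper}

Near any point of $N$ there are Gaussian coordinates $(t,x_1,\dots,x_n)$,
in which $g=-dt^2+g_t$ with $g_t$ Riemannian. We also write $t$ for
$t\circ f$. Indices $a,b$ run from $1$ to $n-1$ and are summed when
repeated.

\begin{lemma}\label{lem:normal}
Let $p$ be a point at which a face $f$ is not a spacelike immersion. Near
$p$ there are coordinates $(t,r^1,\dots,r^{n-1})$ and a smooth function
$\rho>0$ such that, with $\gamma_{ab}=g(f_a,f_b)$,
\begin{equation}\label{eq:gauge}
 g(f_t,f_a)=0,\qquad \rho^2g(f_t,f_t)=\det\gamma .
\end{equation}
Conversely, a map satisfying \eqref{eq:gauge} is a face if
$\det\gamma\ne0$ on a dense set. Every face is a frontal.
\end{lemma}
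\begin{proof}
The tensor $T=\sum G^{ij}f_i\otimes f_j$ is positive semi-definite by
continuity. Its trace with respect to $g$ is $n\sqrt{\det(g_{ij})}$, which
vanishes at $p$. So at $p$ the number $T(dt,dt)$ equals the $g_t$-trace of
the spatial part of $T$. As $T\ne0$, it follows that
$G(dt,dt)=T(dt,dt)>0$.

Choose the $r^a$ constant along the vector field $G(dt,\cdot)$. Then
$G^{ta}=0$ and $\rho:=G^{tt}>0$. At regular points, hence everywhere, this
gives \eqref{eq:gauge} and
\begin{equation}\label{eq:G}
 G^{tt}=\rho,\qquad G^{ta}=0,\qquad G^{ab}=\hat\gamma^{ab}/\rho,
\end{equation}
where $\hat\gamma$ is the adjugate matrix of $\gamma$. Conversely,
\eqref{eq:gauge} implies \eqref{eq:G} and $T(dt,dt)=\rho$, so it defines a
face.

Write $f=(t,X)$. By \eqref{eq:gauge},
\begin{equation}\label{eq:speed}
 X_t=\sqrt{1+\lambda^2/\rho^2}\;\nu .
\end{equation}
Here $\nu$ is a smooth $g_t$-unit vector perpendicular to the $X_a$, and
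$\lambda$ is the signed volume of $(X_1,\dots,X_{n-1},\nu)$, so that
$\lambda^2=\det\gamma$. The covector $g_t(\nu,\cdot)-|X_t|\,dt$ annihilates
$df$. Thus $f$ is a frontal, with singular set $\{\lambda=0\}$.
\end{proof}

Taking these coordinates positively oriented, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:evol}
 \nabla_t(\rho f_t)+\nabla_a(\rho^{-1}\hat\gamma^{ab}f_b)
   =nH\,f_t\times f_1\times\dots\times f_{n-1}.
\end{equation}
For $n\ge3$, the matrix $\hat\gamma$ is degenerate on the singular set.
Nevertheless the level sets of $t$ remain non-characteristic.

\begin{theorem}\label{thm:bjorling}
Let $N$ and $H$ be real analytic. Let $X_0$ be any analytic germ from
$(\R^{n-1},0)$ to $\{t=0\}$ which has an analytic unit normal $\nu_0$
there, and let $\rho_0>0$ be analytic. Then there is a unique analytic germ
$(X,\rho)$ satisfying \eqref{eq:gauge} and \eqref{eq:evol} with
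$(X,\nu,\rho)=(X_0,\nu_0,\rho_0)$ at $t=0$. It depends analytically on any
parameters in the data. Unless $\lambda$ vanishes identically, $f=(t,X)$ is
a face of mean curvature $H$. Near a singular point, every analytic face of
mean curvature $H$ arises in this way.
\end{theorem}
\begin{proof}
The $t$-component of \eqref{eq:evol} expresses $\rho_t$ in terms of $t$,
$\rho$, $X$ and the first derivatives of $X$. The other components then
express $X_{tt}$ in terms of these and of $\rho_a$, $X_{ab}$. This is a
Cauchy--Kovalevskaya system. Solve it with the initial value of $X_t$ given
by \eqref{eq:speed}.

It remains to verify \eqref{eq:gauge}. Put $C_a=\rho\,g(f_t,f_a)$ and
$C=\rho^2g(f_t,f_t)-\det\gamma$; these vanish at $t=0$. Take the inner
products of \eqref{eq:evol} with $f_a$ and with $f_t$. The right side
contributes nothing. Using $\hat\gamma\gamma=(\det\gamma)I$ and
$d\det\gamma=\hat\gamma^{ab}d\gamma_{ab}$, we obtain
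\[
 \partial_tC_a=\frac\rho2\,\partial_a(\rho^{-2}C),\qquad
 \partial_tC=-2\rho\,\partial_a(\rho^{-2}\hat\gamma^{ab}C_b).
\]
This system is linear and homogeneous, so $C=C_a=0$. The remaining
assertions follow from Lemma~\ref{lem:normal}.
\end{proof}

\begin{example}
In $L^{n+1}$ with $H=0$, take $X_0=0$, let $\nu_0$ be the identity map of
$S^{n-1}$, and let $\rho_0$ be the round density. Then $X=R(t)\nu_0$ with
$R'=\sqrt{1+R^{2n-2}}$ and $R(0)=0$. This is the Lorentzian catenoid. Its
conelike singularity is a front of corank $n-1$, so Theorem~\ref{thm:A}
applies to it for $n\le5$.
\end{example}

We now describe the slices of a face. Choose the coordinates so that
$dx_n(\nu)>0$, and put $x=(x_1,\dots,x_{n-1})$. Then $g_t(\nu,\cdot)$ is a
positive multiple of a covector $dx_n-\xi\cdot dx$. Let $h(t,x,x_n,\xi)$ be
the $g_t$-length of this covector. By \eqref{eq:speed}, on $M$ we have
\begin{equation}\label{eq:contact}
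 dx_n-\xi\cdot dx=\cK\,dt,\qquad \cK=h\sqrt{1+\lambda^2/\rho^2}.
\end{equation}
The restriction of $(x,x_n,\xi)$ to a level set of $t$ is called a
\emph{slice}. It is \emph{isotropic}, which means $dx_n=\xi\cdot dx$. The
lift of $f$ is $(t,x,x_n,\xi,\cK)$, and $d\cK=dh$ at singular points. So at
a singular point the slice and the lift have the same corank.

Suppose this corank is at most one. The image of $d(x,\xi)$ on the slice is
an isotropic subspace, and so lies in a Lagrangian subspace. Every
Lagrangian subspace projects isomorphically to a coordinate Lagrangian
subspace. Hence, after renumbering, we can choose $y_i\in\{x_i,\xi_i\}$ for
$1\le i\le n-2$ with independent differentials on the slice. Put
$y_i^*=\xi_i$ if $y_i=x_i$, and $y_i^*=-x_i$ if $y_i=\xi_i$. Put also
\[
 Q=x_{n-1},\qquad P=\xi_{n-1},\qquad Z=x_n-\sum_{y_i=\xi_i}x_i\xi_i .
\]
In coordinates $(y,s)$ on the slice, isotropy reads
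\begin{equation}\label{eq:free}
 Z_s=PQ_s,\qquad y^*=Z_y-PQ_y .
\end{equation}
Thus $Q$, $P$ and $Z|_{s=\mathrm{const}}$ are arbitrary functions, and they
determine the slice.

Let $f_c$ be a smooth family of faces with finitely many parameters $c$.
Keep the function $s$ on $M$ fixed, and use $(t,y,s)$ as coordinates for
each $f_c$. Define
\[
 \cJ(q,c)=\bigl(y,\ j^8_{y,s}Q,\ j^8_{y,s}P,\ j^8_yZ\bigr)(q),
\]
where the jets are taken in the indicated variables. We say that the family
is \emph{complete} at $(q,c)$ if $\cJ$ is a submersion there. This is an
open condition.

By \eqref{eq:free}, $\cJ$ determines the $7$-jet of the slice, and a
submersion has local sections. Therefore completeness has the following
consequence, in which $y$ and $s$ no longer appear.

\begin{itemize}
\item[$(*)$] Let $\ell_\eps$ be any smooth deformation of the slice germ at
$q$ through isotropic maps. Then there is a smooth curve $(q_\eps,c_\eps)$
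through $(q,c)$ such that the slice of $f_{c_\eps}$ at $q_\eps$ has the
same $7$-jet as $\ell_\eps$, up to a change of parameters which depends
smoothly on $\eps$.
\end{itemize}

The next proposition needs no analyticity.

\begin{proposition}\label{prop:generic}
Let $f_c$ be complete on an open set $\cW$ of pairs $(q,c)$. For almost
every $c$, each singular point $q$ of $f_c$ with $(q,c)\in\cW$ has the
following properties.
\begin{enumerate}
\item If $n\le5$ and $f_c$ is a front at $q$, then $q$ is of type $A_\mu$,
$D_\mu$ or $E_\mu$, with $\mu\le n+1$.
\item If $n\le3$ and $f_c$ is not a front at $q$, then $q$ is a cuspidal
cross cap or, when $n=3$, a pleat.
\end{enumerate}
\end{proposition}
\begin{proof}
We divide the singular pairs $(q,c)$ into three classes. Each class can be
covered by countably many of the neighborhoods considered below, so we may
argue locally.

\emph{Fronts.} There is a partition $I\cup J$ of $\{1,\dots,n-1\}$ such
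that $t$, $w=\xi_I$ and $x_J$ are coordinates on $M$. Regard
$S=x_n-w\cdot x_I$ as a function of these. By \eqref{eq:contact},
\begin{equation}\label{eq:S}
 S_w=-x_I,\qquad S_{x_J}=\xi_J,\qquad S_t=\cK .
\end{equation}
So $F=S(t,w,x_J)+w\cdot x_I-x_n$ is a generating family of $f_c$. Let
$\sigma(q,c)\in\fm^2/\fm^8$ consist of the terms of orders $2$ to $7$ in
the Taylor expansion of $S$ in $w$ at $q$. Adding a polynomial in $w$ to
$S$ deforms the slice isotropically. Hence $\sigma$ is a submersion, by
$(*)$.

By Sard's theorem, for almost every $c$ the map $\sigma(\cdot,c)$ is
transversal to the finitely many submanifolds of Fact~\ref{fact:ADE}. It
therefore meets only simple orbits with $\mu\le n+1$. The tangent space of
such an orbit is $\fm\cdot(\sigma_w)$. The derivatives of $\sigma$ along
$M$ are $\sigma_w$, $F_t$ and $F_{x_J}$, modulo affine functions of $w$.
The affine functions are spanned by $F_{x_n}$ and $F_{x_I}$. So
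transversality is exactly the spanning condition of Fact~\ref{fact:ADE}.

\emph{Non-fronts of corank one.} Here we can take
$y=(x_1,\dots,x_{n-2})$. Then $f_c$ has the form \eqref{eq:form} with
$u=(t,y)$. Consider the four maps
\[
 (Q_s,P_s),\quad (Q_s,Q_{ss},P_s),\quad
 (Q_s,Q_{ss},Q_{sss},P_s),\quad (Q_s,Q_{ss},P_s,P_{ss}).
\]
A change of the parameter $s$ multiplies each of them by an invertible
matrix. We may add arbitrary polynomials in $s$ to $Q$ and $P$. So, by
$(*)$, each map is a submersion in $(q,c)$ at its zeros. For almost every
$c$, each is then a submersion in $q$ at its zeros. The last two have no
zeros when $n\le3$, and the second has none when $n=2$.
Theorem~\ref{thm:criteria} gives the assertion.

\emph{Non-fronts of corank two.} These occur only for $n=3$. Since $dx=0$
on the slice at $q$, we may take $y=\xi_1$. In this chart, the points of
the present class satisfy
\[
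 Q_s=P_s=Q_y=y^*_y=0 .
\]
A change of $s$ again acts on these four functions by an invertible matrix,
because $y^*_s=P_yQ_s-P_sQ_y$. Center $(y,s)$ at a common zero. We can vary
the four values independently by adding multiples of $s$ and $y$ to $Q$, of
$s$ to $P$, and of $y^2$ to $Z|_{s=0}$. By $(*)$, the common zero set has
codimension four. For almost every $c$ it does not meet $M^3\times\{c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Normalize $t(p)=s(p)=0$, and describe the slice through $p$ by $Q$, $P$ and
$Z|_{s=0}$. Add to these three functions arbitrary polynomials of degree at
most eight, with coefficients $c$. Keep $\rho|_{t=0}$ unchanged.
Theorem~\ref{thm:bjorling} gives an analytic family $f_c$ on a fixed
connected neighborhood of $p$, with $f_0=f$. For small $c$ we have
$\lambda\not\equiv0$, so $f_c$ is a face of mean curvature $H$.

The family is complete at $(p,0)$ by construction, and hence near $(p,0)$.
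Letting $c\to0$ through the values given by Proposition~\ref{prop:generic}
proves (1) and (2). In (2) we use that being a front is an open condition.
Convergence of faces implies convergence of their lifts, by the proof of
Lemma~\ref{lem:normal}. So openness and persistence follow from
Corollary~\ref{cor:open}.

It remains to realize each type. Take coordinates which are orthonormal at
the given point of $N$, so that
\begin{equation}\label{eq:h}
 h=\sqrt{1+|\xi|^2}+O(|x|+|x_n|)\qquad\text{at }t=0 .
\end{equation}
In each case we prescribe a slice and apply Theorem~\ref{thm:bjorling} with
$\rho_0=1$.

For $A_2$, take $S=w^3$. For the other front types, let $\sigma$ be the
normal form $w^{\mu+1}$, $w_1^2w_2\pm w_2^{\mu-1}$ or $w_1^3+w_2^4$, in
$k=1$ or $2$ variables. In every case $|w|^2\notin(\sigma_w)+\fm^3$. The
image of $\fm^2$ in the local algebra has dimension $\mu-1-k\le n-k$.
Choose a hyperplane in it which contains the image of $\fm^3$ but not that
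of $|w|^2$. Span it by polynomials $\sigma_1,\dots,\sigma_{n-1-k}\in\fm^2$,
and take
\[
 S|_{t=0}=\sigma(w)+\sum x_{k+j}\,\sigma_j(w).
\]
On $t=x_J=0$ we have $x_I\in(\sigma_w)$, $x_n\in\fm^3$ and
$\xi_J\in\fm^2$. Moreover $\lambda$ is a multiple of
$\det\sigma_{ww}\in\fm^2$. By \eqref{eq:contact}, \eqref{eq:S} and
\eqref{eq:h},
\[
 S_t\equiv1+\tfrac12|w|^2\quad\bmod\ (\sigma_w)+\fm^3 .
\]
Hence $1$, $w_i$, $\sigma_j$ and $S_t$ span the local algebra, as required.

Now let $n=3$, $y=x_1$ and $Z|_{s=0}=0$. The slice $Q=s^2$, $P=ys$ gives a
cuspidal cross cap by Theorem~\ref{thm:criteria}. For the pleat, take
$Q=s^3+ys$ and $P=s^2$. Only the rank condition needs checking. The
Jacobian of $(Q_s,Q_{ss},P_s)$ with respect to $(y,s,t)$ at the origin is
$2(3P_{st}-Q_{sst})$.

By \eqref{eq:contact}, $Z_t=\cK+PQ_t$ and $Z_s=PQ_s$. On the line $t=y=0$
this gives
\[
 \cK_s=P_tQ_s-P_sQ_t=3s^2P_t-2sQ_t .
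\]
The coefficient of $s^3$ on the right is $3P_{st}-Q_{sst}$. On the same
line,
\[
 x=(0,s^3),\qquad x_3=\tfrac35s^5,\qquad
 \xi=(-\tfrac23s^3,s^2),\qquad \lambda=\pm3s^2+O(s^3).
\]
By \eqref{eq:h}, the coefficient of $s^4$ in $\cK$ is $\frac12+\frac92$. So
the Jacobian does not vanish.
\end{proof}

The same equations give global examples in every dimension.

\begin{proposition}
Let $X_0\colon\Sigma\to\R^n$ be a closed analytic immersed hypersurface
with unit normal $\nu_0$, and let $T>0$. On $[-T,T]\times\Sigma$ there are
maxfaces in $L^{n+1}$ which converge in $C^\infty$, together with their
lifts, to the lightlike front $(t,X_0+t\nu_0)$.
\end{proposition}
\begin{proof}
Use coordinates in which the area density of $X_0$ is one, and take
$\rho=1/\eps$. Equation \eqref{eq:evol} becomes
$X_{tt}=-\eps^2\partial_a(\hat\gamma^{ab}X_b)$. Write
$X=X_0+t\sqrt{1+\eps^2}\,\nu_0+Y$ and $V=(Y_a,Y_t/\eps)$. Then
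\[
 V_t=\eps\,\partial_a\bigl(\mathcal G^a(t,\eps,r,V)\bigr),\qquad V|_{t=0}=0 .
\]
Here $\mathcal G^a$ is polynomial in $V$. Its coefficients are holomorphic
in $r$ on a fixed complex neighborhood, and bounded for $|t|\le T$,
$\eps\le1$.

Apply the abstract Cauchy--Kovalevskaya theorem \cite{N}, which requires
only continuity in time, to the time variable $\eps t$. It gives a
uniformly bounded solution on a smaller complex neighborhood for
$|t|\le\min(T,\delta/\eps)$, where $\delta>0$ does not depend on $\eps$.
For small $\eps$ this covers $[-T,T]$, and the equation then shows that
$V=O(\eps)$ with all derivatives. The local solutions agree on overlaps by
uniqueness, and satisfy \eqref{eq:gauge} by Theorem~\ref{thm:bjorling}.
\end{proof}

In particular, if $\Sigma$ is strictly convex and $T$ is large, we obtain
maxfaces whose singular set is a non-empty compact subset of
$(-T,T)\times\Sigma$.

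\section{Singularities of surfaces in Lorentzian 3-manifolds}\label{sec:surf}

In this section $n=2$, and $N$ and $H$ are only smooth. By \cite{GN}, the
non-compact Riemann surface $U$ has a holomorphic immersion
$z=u+iv\colon U\to\C$. We use it as a global local coordinate. On the
complexified tangent bundle of $N$, define the connection
\[
 D_XY=\nabla_XY-iH\,X\times Y .
\]
It preserves the complex bilinear extensions of $g$ and $\times$. Let $R$
be its curvature. For a map $f\colon U\to N$, put $\phi=f_z$ and
\[
 \Phi(f)=g(\phi,\phi),\qquad
 \cT(f)=\nabla_uf_u+\nabla_vf_v-2Hf_u\times f_v=4D_{\bar z}\phi .
\]
Then
\begin{equation}\label{eq:hopf}
 \Phi(f)_{\bar z}=\tfrac12\,g(\cT(f),\phi).
\end{equation}
A conformal face of mean curvature $H$ is a solution of $\cT=\Phi=0$ with
$\phi\neq0$ and with dense regular set. Norms below refer to an auxiliary
Riemannian metric.

\begin{lemma}\label{lem:discrete}
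Suppose that $\cT(f)=\Phi(f)=0$, that $\phi$ vanishes nowhere, and that $f$
has a regular point. Then the regular set is dense, and the set $E$ of
singular points at which $\phi\times D_z\phi=0$ is discrete.
\end{lemma}
\begin{proof}
Put $\Theta=\phi\times\bar\phi$ and $\Xi=\phi\times D_z\phi$. The singular
set is $\{\Theta=0\}$. Since $D_{\bar z}\phi=0$, we have
\[
 D_{\bar z}\Xi=\phi\times R(\bar\phi,\phi)\phi=O(|\Theta|),\qquad
 D_z\bar\phi=O(|\Theta|).
\]
Also $D_z\phi$ is a locally bounded multiple of $\phi$ plus $O(|\Xi|)$.
Hence $D_z\Theta=O(|\Theta|+|\Xi|)$. As $\Theta$ is purely imaginary,
$D_{\bar z}\Theta$ obeys the same bound.

By Carleman's similarity principle \cite{FHS}, a vector-valued function
$\Psi$ with $|\Psi_{\bar z}|\le C|\Psi|$ on a connected domain has isolated
zeros or vanishes identically. So the zeros of $(\Theta,\Xi)$ are isolated.
If $\Theta$ vanished on an open set, then so would
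$D_z\phi\times\bar\phi$, and hence $\Xi$. This is impossible.
\end{proof}

Fix $f$ as in Theorem~\ref{thm:B}. For a real vector field $Y$ along $f$,
the variations of $\phi$, $\cT$ and $\Phi$ are
\[
 \cP Y=\nabla_zY-iH\,Y\times\phi,\qquad
 \cL Y=4\bigl(D_{\bar z}\cP Y+R(Y,\bar\phi)\phi\bigr),\qquad
 \cQ Y=2g(\cP Y,\phi).
\]
The operator $\cL$ is the Laplacian plus terms of lower order. It is
formally self-adjoint for $\int g(\cdot,\cdot)\,du\,dv$, because $\cT=0$ is
locally an Euler--Lagrange equation. By \eqref{eq:hopf},
\begin{equation}\label{eq:compat}
 (\cQ Y)_{\bar z}=\tfrac12\,g(\cL Y,\phi).
\end{equation}
For a complex function $W$, put $\iota W=W\phi+\bar W\bar\phi$. Direct
calculation gives
\begin{equation}\label{eq:iota}
\begin{gathered}
 \cP\iota W=W_z\phi+WD_z\phi+\overline{W_{\bar z}}\,\bar\phi,\qquad
 \cQ\iota W=2\,\overline{W_{\bar z}}\;g(\phi,\bar\phi),\\
 \cL\iota W=4\bigl(W_{z\bar z}\phi+W_{\bar z}D_z\phi
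      +D_{\bar z}(\overline{W_{\bar z}}\,\bar\phi)\bigr).
\end{gathered}
\end{equation}
For holomorphic $W$, the field $\iota W$ is an infinitesimal
reparametrization. The next lemma says that this property propagates, even
across the singular set.

\begin{lemma}\label{lem:UC}
Let $U'$ be $U$ or $U\setminus\{p\}$. Suppose that $\cL A=0$ on $U'$, and
that $A=\iota W_0$ on a non-empty open set with $W_0$ holomorphic. Then
$A=\iota W$ with $W$ holomorphic on $U'$. If $A$ extends to a distribution
on $U$, then $W$ has at most a pole at $p$.
\end{lemma}
\begin{proof}
By \eqref{eq:compat}, $\cQ A$ is holomorphic. It vanishes on an open set by
\eqref{eq:iota}, so $\cQ A=0$. Near each $q\in U'\setminus E$ we shall
write $A=\iota W+Y$, with $W$ and $Y$ smooth, so that the following hold.
\begin{enumerate}
\item[(a)] $W_{\bar z}$ is a real-linear function of $Y$ with smooth
coefficients.
\item[(b)] $Y=0$ on any open set where $A$ is $\iota$ of a holomorphic
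function.
\end{enumerate}

If $q$ is regular, let $Y$ be the normal part of $A$. Then (b) is clear,
and (a) follows from
\[
 0=\cQ A=2\,\overline{W_{\bar z}}\;g(\phi,\bar\phi)-2g(Y,\nabla_z\phi).
\]

If $q$ is singular, then $\phi$ and $D_z\phi$ form a basis of $\phi^\perp$
near $q$, because $q\notin E$. Since $\cQ A=0$, we can define $W$ by
\[
 \cP A=W_1\phi+WD_z\phi,
\]
and we put $Y=A-\iota W$. Now (b) follows from \eqref{eq:iota}. Using
$D_{\bar z}D_z\phi=R(\bar\phi,\phi)\phi$, the equation $\cL A=0$ becomes
\[
 (W_1)_{\bar z}\,\phi+W_{\bar z}\,D_z\phi=-R(Y,\bar\phi)\phi .
\]
This proves (a).

In both cases $\cL Y=-\cL\iota W$. By (a) and \eqref{eq:iota}, we get
$|\Delta Y|\le C(|Y|+|\nabla Y|)$. By Aronszajn's unique continuation
theorem \cite{Ar}, if $Y$ vanishes on an open subset of a connected
neighborhood of $q$, then it vanishes throughout. In that case $W$ is
holomorphic by (a).

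So the set of points near which $A$ is $\iota$ of a holomorphic function is
open and closed in the connected set $U'\setminus E$. The local functions
agree, since $\iota$ is injective on the dense regular set. Thus
$A=\iota W$ on $U'\setminus E$.

Finally, \eqref{eq:iota} and $\phi\ne0$ give $|W_z|\le C(|W|+|\cP A|)$.
Integration along radii shows that $W$ is bounded near each point of
$E\cap U'$, so these singularities are removable. If $A$ is a distribution
on $U$, interior elliptic estimates bound $\cP A$ near $p$ by a negative
power of the distance to $p$. The same integration gives such a bound for
$W$.
\end{proof}

Choose a connected, smoothly bounded domain $\Omega$ with
$K\subset\Omega\Subset U$. For a pair $(A,B)$ of distributions with values
in $f^*TN$ and $\C$, write
\[
 [A,B](Y)=\int g(A,\cL Y)+\Re\int B\,\cQ Y .
\]
By \eqref{eq:compat} and integration by parts,
$[\iota V,4V_{\bar z}](Y)=0$ whenever $V$ or $Y$ has compact support.

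\begin{lemma}\label{lem:dual}
Let $(A,B)$ be supported in $\bar\Omega$, and suppose that $[A,B](Y)=0$ for
all smooth $Y$ with compact support in $U'$. Then there is a distribution
$V$ on $U$, supported in $\bar\Omega$, with $(A,B)=(\iota V,4V_{\bar z})$
on $U'$. Here, if $U'=U\setminus\{p\}$, we assume $p\in\Omega$.
\end{lemma}
\begin{proof}
Since $U$ is non-compact, we can solve $4(V_0)_{\bar z}=B$ on $U$. By
self-adjointness, $A'=A-\iota V_0$ satisfies $\cL A'=0$ on $U'$, and so is
smooth there. Outside $\bar\Omega$ we have $A'=\iota(-V_0)$, with $V_0$
holomorphic. By Lemma~\ref{lem:UC}, $A'=\iota W$, where $W$ is holomorphic
on $U'$ and extends to a distribution on $U$. Put $V=V_0+W$. Outside
$\bar\Omega$ we have $\iota V=A=0$, and hence $V=0$.
\end{proof}

Fix an integer $m\ge10$. Let $H^m$ denote the Sobolev spaces on $\Omega$,
and put
\[
 \cY=\bigl\{(F,\theta)\in H^m(f^*TN)\times H^{m+1}(\C)\,;\,
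        \theta_{\bar z}=\tfrac12g(F,\phi)\bigr\}.
\]

\begin{proposition}\label{prop:runge}
The map $(\cL,\cQ)\colon H^{m+2}(f^*TN)\to\cY$ is surjective. If
$p\in\Omega$ and $Y_0$ is a smooth vector field along $f$ for which
$\cL Y_0$ and $\cQ Y_0$ vanish to infinite order at $p$, then some element
of the kernel has the same $m$-jet at $p$ as $Y_0$.
\end{proposition}
\begin{proof}
We first construct a right inverse modulo compact operators. Trivialize
$f^*TN$ over $\bar\Omega$, and put $\beta=2g(\cdot,\phi)$. Modulo terms of
lower order, $\cL Y=4Y_{z\bar z}$ and $\cQ Y=\beta(Y_z)$. Since $\beta$
vanishes nowhere, there is a smooth complex frame $e_0,e_1,e_2$ with
$\beta(e_0)=1$ and $\beta(e_1)=\beta(e_2)=0$.

Given $(F,\theta)\in\cY$, write $F=\sum F_je_j$; then
$F_0=4\theta_{\bar z}$. Put $\tau_0=\theta$. For $j=1,2$, solve
$4(\tau_j)_{\bar z}=F_j$ by a bounded right inverse $H^m\to H^{m+1}$ of
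$\partial_{\bar z}$. The field $\tau=\sum\tau_je_j$ satisfies
$\beta(\tau)=\theta$, and $4\tau_{\bar z}-F$ is bounded in $H^{m+1}$ in
terms of $(F,\theta)$.

Because $F$ is real, the $1$-form $\alpha=\tau\,dz+\bar\tau\,d\bar z$ has
$d\alpha$ bounded in $H^{m+1}$. Solving a Neumann problem, write
$\alpha=dY+\alpha'$. Here $Y\in H^{m+2}$ has mean zero, and $\alpha'$ is
coclosed with zero normal component. The elliptic estimate for this
boundary problem bounds $\alpha'$ in $H^{m+2}$. Consequently
$(\cL Y,\cQ Y)-(F,\theta)$ is bounded in $H^{m+1}\times H^{m+2}$, and so
depends compactly on $(F,\theta)$. The range of $(\cL,\cQ)$ therefore has
finite codimension in $\cY$, and is closed.

A functional annihilating the range is a pair
$(A,B)\in H^{-m}\times H^{-m-1}$ supported in $\bar\Omega$. By
Lemma~\ref{lem:dual} with $U'=U$, it equals $(\iota V,4V_{\bar z})$, with
$V$ supported in $\bar\Omega$. Elliptic regularity gives $V\in H^{-m}$. The
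value of the functional on $(F,\theta)$ is then
$\Re\int V\bigl(2g(F,\phi)-4\theta_{\bar z}\bigr)$, which vanishes on
$\cY$. This proves surjectivity.

Let $\Lambda$ be a linear functional of the $m$-jet at $p$ which vanishes
on the kernel. As the range is closed, $\Lambda=[A,B]$ for some $(A,B)$
supported in $\bar\Omega$. By Lemma~\ref{lem:dual} with
$U'=U\setminus\{p\}$, we may subtract a pair $(\iota V,4V_{\bar z})$ and
assume that $(A,B)$ is supported at $p$. Hence $\Lambda(Y_0)=0$. The last
assertion follows by duality in the finite-dimensional space of $m$-jets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Pi$ be the orthogonal projection of $H^{m+1}(\C)$ onto its
holomorphic elements. For small $Y\in H^{m+2}$, consider the smooth map
\[
 Y\longmapsto\bigl(\cT(\exp_fY),\ \Pi\,\Phi(\exp_fY)\bigr),
\]
whose first component is carried back to $f$ by parallel transport. At a
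zero of this map, $\Phi$ is holomorphic by \eqref{eq:hopf}, and therefore
vanishes. By Lemma~\ref{lem:discrete}, the zeros near $0$ are conformal
faces on $\Omega$ of mean curvature $H$.

The differential $(\cL,\Pi\cQ)$ at $0$ is surjective. Indeed, given $F$, we
can solve $\theta_{\bar z}=\frac12g(F,\phi)$ and add a holomorphic function
so as to prescribe $\Pi\theta$; then Proposition~\ref{prop:runge} applies.
So the zeros form a Hilbert manifold, with tangent space $\ker(\cL,\cQ)$ at
$f$. By elliptic regularity, each finite-dimensional submanifold is a
smooth family of faces on $\Omega$.

Let $p\in K$ be singular, and use the coordinates $(t,r)$ of
Lemma~\ref{lem:normal} near $p$, with $s=r$ and $t(p)=s(p)=0$. The corank
hypothesis of Section~\ref{sec:hyper} holds automatically, and
$\cJ=(j^8Q,j^8P,Z)$. The first variation $\delta\cJ(p)$ is a linear
function of the $9$-jet of $Y$ at $p$. We claim that it is surjective on
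$\ker(\cL,\cQ)$.

Given a desired variation, deform $Q$, $P$ and $Z(0)$ accordingly on the
curve $t=0$. By \eqref{eq:free} this gives slices $(X_\eps,\nu_\eps)$.
Along this curve prescribe $f_\eps=(0,X_\eps)$, and prescribe
$\partial_tf_\eps=(1,X_t)$ by \eqref{eq:speed} with $\rho$ unchanged. The
conformal structure of $U$ is that of $dt^2+\rho^2dr^2$, so
$\Phi(f_\eps)=0$ on the curve.

The equation $\cT=0$ determines all higher $t$-derivatives. By Borel's
lemma we obtain a smooth family $f_\eps$ near $p$, with $f_0=f$, such that
$\cT(f_\eps)$ vanishes to infinite order on the curve. By \eqref{eq:hopf},
so does $\Phi(f_\eps)$. The field $Y_0=\partial_\eps f_\eps|_{\eps=0}$, cut
off away from $p$, produces the desired variation of $\cJ(p)$.
Proposition~\ref{prop:runge} now proves the claim.

Finitely many elements of $\ker(\cL,\cQ)$ suffice for this surjectivity at
$p$, and they also suffice near $p$. By compactness, one finite-dimensional
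subspace of the kernel serves for all singular points in $K$. Let $f_c$ be
a family tangent to this subspace. For small $c$, it is complete on
finitely many coordinate neighborhoods which contain all singular points of
$f_c$ in $K$. By Proposition~\ref{prop:generic}, for almost every small $c$
these points are of type $A_2$ or $A_3$, or are cuspidal cross caps.
Letting $c\to0$ proves the approximation. Openness is
Corollary~\ref{cor:open}.
\end{proof}

\end{document}
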